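\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{The fibres of the Hessian map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hessian map $h_{d,r}$ is generically finite for $d\geq 3$ and $r\geq 2$, by a theorem of Ciliberto and Ottaviani. In this paper we describe its fibres through all smooth hypersurfaces. We prove that: for every $d\geq 3$ and $r\geq 1$, the smooth hypersurfaces of degree $d$ in $\PP^r$ with a given Hessian fall into finitely many projective equivalence classes; for $d\geq r+1$, a smooth hypersurface is an isolated point of its fibre if and only if it is not of Sebastiani--Thom type; there are inequivalent smooth quartic curves, and surfaces, with the same Hessian, so that finiteness cannot be improved to uniqueness.
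\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix integers $d\geq 3$ and $r\geq 1$. The hypersurfaces of degree $d$ in $\PP^r$ form a projective space $\Sigma(d,r)$, of dimension $N(d,r)=\binom{d+r}{d}-1$. If $F\in\Sigma(d,r)$ has equation $f=0$, we denote by $H_f$ the matrix of second derivatives of $f$ and set $\hess(f)=\det H_f$. When this polynomial is not zero, for instance when $F$ is smooth, it defines a divisor $\Hess(F)$. In this way one gets the \emph{Hessian map}
\[
h_{d,r}\colon \Sigma(d,r)\dashrightarrow \Sigma((r+1)(d-2),r),\qquad F\mapsto\Hess(F).
\]
Its fibres are always taken in the open set where $\hess(f)\neq 0$.

Ciliberto and Ottaviani \cite{CO} posed the problem of describing these fibres. They proved that $h_{d,r}$ is generically finite onto its image for $r\geq 2$, and that the following maps are birational onto their images: $h_{d,1}$ for $d\geq 5$, $h_{3,3}$, and, for $r\geq 2$, the restriction of $h_{d,r}$ to the hypersurfaces of Waring rank $r+2$. They conjectured birationality for all $r\geq 2$, with the exception of plane cubics. Plane quartics were then treated by Dimca and Sticlaru \cite{DS}, and plane curves of degree $d\geq 4$, $d\neq 5$, by Ciliberto and Ottaviani \cite{CO2} (see also \cite{Beo}). Bricalli \cite{Bri} showed that a general cubic threefold of rank $6$ is the only smooth cubic with its Hessian.

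All these results concern the general member of some family. Here we consider \emph{every} smooth hypersurface. The Hessian may then be reducible or non--reduced, and the fibre may have positive dimension. Indeed, the group $\Aut(\Hess(F))\subset\PGL(r+1)$ of the projectivities preserving the divisor $\Hess(F)$ acts on the fibre through $F$, and this group can be infinite. Our main result says that there is no other way of moving a smooth hypersurface while keeping its Hessian fixed.

\begin{thm}\label{thm:main}
Let $d\geq 3$, $r\geq 1$, and let $F\in\Sigma(d,r)$ be smooth. Then:
\begin{enumerate}
\item[(i)] the connected component containing $F$ of the fibre of $h_{d,r}$ is the orbit of $F$ under the identity component $\Aut^0(\Hess(F))$;
\item[(ii)] the smooth hypersurfaces in $\Sigma(d,r)$ with Hessian $\Hess(F)$ fall into finitely many, and at most $(r+1)^{N(d,r)}$, projective equivalence classes.
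\end{enumerate}
\end{thm}

Thus, on the moduli space of smooth hypersurfaces, the map sending the class of $F$ to the class of $\Hess(F)$ has finite fibres, with no exception.

Recall that $F$, or $f$, is of \emph{Sebastiani--Thom type} if in suitable coordinates
\begin{equation}\label{eq:ST}
f=f^{(1)}+\cdots+f^{(s)}
\end{equation}
with $s\geq 2$, the summands being forms in disjoint sets of variables. Multiplying the summands by non--zero constants does not change $\Hess(F)$. For hypersurfaces which are not Fano we show that this accounts for all of $\Aut^0(\Hess(F))$.

\begin{thm}\label{thm:second}
Let $d\geq 3$, $d\geq r+1$, and let $F\in\Sigma(d,r)$ be smooth. Write its equation as in \eqref{eq:ST}, with $s\geq 1$ as large as possible. Then the connected component containing $F$ of the fibre of $h_{d,r}$ consists of the hypersurfaces
\[
c_1f^{(1)}+\cdots+c_sf^{(s)}=0,\qquad c_1,\ldots,c_s\in\CC^*.
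\]
In particular $F$ is isolated in its fibre if and only if it is not of Sebastiani--Thom type. In that case only finitely many smooth hypersurfaces have the same Hessian as $F$.
\end{thm}

The special role of the Sebastiani--Thom forms in the geometry of Hessians of smooth cubics has been studied in \cite{BFP, Bri}.

The paper is organized as follows. In \S\ref{sec:gen} we prove two identities and recall the Hodge theory we need. In \S\ref{sec:const} we prove Theorem \ref{thm:main}. The key point is that, in a family with constant Hessian, the Griffiths residue of the Hessian is flat for the Gauss--Manin connection. In \S\ref{sec:nonfano} we estimate the weights of the monomials of $\hess(f)$ (see Theorem \ref{thm:weights}) and deduce Theorem \ref{thm:second}. In \S\ref{sec:quartics} we show that a smooth quartic curve or surface need not be determined by its Hessian, even up to projective equivalence, and even if it is not of Sebastiani--Thom type.

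We do not know whether Theorem \ref{thm:second} holds for all $d\leq r$ (see Remark \ref{rem:open}). We work over $\CC$.

\section{Some general remarks}\label{sec:gen}

We set $n=r+1$ and $S=\CC[x_0,\ldots,x_r]$. We write $f_i=\partial_if$ for the derivatives of $f\in S_d$, and $J_f$ for the ideal they generate. For $\gamma\in\GL(n)$ one has
\begin{equation}\label{eq:cov}
\hess(f\circ\gamma)=(\det\gamma)^2\,\hess(f)\circ\gamma.
\end{equation}
To a square matrix $A$ of order $n$ we associate the derivation $\xi_A=\sum_i(Ax)_i\partial_i$. We denote by $\hess'_f(g)$ the derivative of $\hess(f+\varepsilon g)$ at $\varepsilon=0$. Differentiating \eqref{eq:cov} gives
\begin{equation}\label{eq:dcov}
\hess'_f(\xi_Af)=2\tr(A)\hess(f)+\xi_A\hess(f).
\end{equation}

\begin{lemma}\label{lem:theta}
Let $f,g\in S_d$ and let $\theta=\adj(H_f)\grad g$, where $\adj$ is the adjugate matrix. Then
\[
\sum_i\theta_if_i=\frac d{d-1}\,g\hess(f),\qquad \sum_i\partial_i\theta_i=\hess'_f(g).
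\]
\end{lemma}

\begin{proof}
Euler's formula gives $H_fx=(d-1)\grad f$, hence $(d-1)\adj(H_f)\grad f=\hess(f)\,x$. The scalar product with $\grad g$ gives the first identity. The forms $df_0\wedge\cdots\wedge\widehat{df_j}\wedge\cdots\wedge df_r$ are closed, which means that $\sum_i\partial_i\adj(H_f)_{ij}=0$ for all $j$. So $\sum_i\partial_i\theta_i=\tr(\adj(H_f)H_g)=\hess'_f(g)$.
\end{proof}

We say that $f$ is \emph{smooth} if its derivatives have no common zero in $\PP^r$. Such a form has the following well known properties.
\begin{enumerate}
\item[(S1)] The $f_i$ are a regular sequence, so they have no linear syzygies. Hence $A\mapsto\xi_Af$ is an isomorphism of the space of matrices onto $(J_f)_d$, and the stabilizer of $f$ in $\GL(n)$ is finite.
\item[(S2)] $\hess(f)\notin J_f$ (see \cite[\S 5.11]{AGV}).
\item[(S3)] The $\SL(n)$--orbit of $f$ is closed in $S_d$ (see \cite[Prop.~4.2]{MFK}).
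\end{enumerate}

Let $f$ be smooth, $n\geq 3$, and $\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_r$. For $j\geq 1$ and $p\in S_{jd-n}$, we denote by $[p]_j$ the residue of $p\,\Omega/f^j$ in the primitive cohomology $H^{n-2}_{\rm prim}(F,\CC)$. Let $\Fil^\bullet$ be the Hodge filtration of this space.

\begin{thm}[Griffiths \cite{Gri}, see also {\cite[Chapt.~6]{Voi}}]\label{thm:griffiths}
One has:
\begin{enumerate}
\item[(i)] for $1\leq j\leq n-1$ the classes $[p]_j$ fill up $\Fil^{n-1-j}$, and $[p]_j\in\Fil^{n-j}$ if and only if $p\in J_f$;
\item[(ii)] $j\,[\sum_i\theta_if_i]_{j+1}=[\sum_i\partial_i\theta_i]_j$ for all $\theta_0,\ldots,\theta_r\in S_{jd-n+1}$;
\item[(iii)] if $f$ and $p$ depend holomorphically on a parameter $t$, and a dot denotes $\partial/\partial t$, then the Gauss--Manin connection is given by
\[
\nabla_t[p]_j=[\dot p]_j-j\,[p\dot f]_{j+1}.
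\]
\end{enumerate}
\end{thm}

\begin{thm}[Theorem of the fixed part, see {\cite[\S 4.1]{Del}}, {\cite[Thm.~7.22]{Sch}}]\label{thm:fixed}
Let $\pi$ be a smooth projective morphism onto a smooth connected quasi--projective curve. If a global section of the cohomology bundle associated to $R^m\pi_*\CC$ is flat, then each of its Hodge components is flat.
\end{thm}

\section{Families with constant Hessian}\label{sec:const}

In this section we prove Theorem \ref{thm:main}. It rests on the following:

\begin{proposition}\label{prop:curve}
Let $C$ be a smooth connected quasi--projective curve and let $f\colon C\to S_d$ be a morphism. Assume that all the forms $f(t)$ are smooth, and that the polynomial $\hess(f(t))$ does not depend on $t\in C$. Then $f(C)$ is contained in a single $\SL(n)$--orbit.
\end{proposition}

\begin{proof}
We also write $t$ for a local coordinate on $C$. We claim that at every point of $C$
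\begin{equation}\label{eq:claim}
\dot f=\xi_Af\quad\text{for a matrix $A$ with}\quad\tr(A)=0.
\end{equation}

First we reduce to the case in which $d$ divides $n$, by the usual device of adding $d$--th powers of new variables (compare \cite{IM}). The family $\tilde f=f+z_1^d+\cdots+z_m^d$ again consists of smooth forms with constant Hessian polynomial. Suppose that \eqref{eq:claim} holds for it, with a matrix $\tilde A$. Setting $z=0$ we find $\dot f=\xi_Af$ for some $A$. By (S1), $\tilde A$ is the extension of $A$ by zeros, so $\tr(A)=0$.

Assume therefore $n=qd$, with $q\geq 1$. Set $j=n-q$ and $h=\hess(f)$. Then $h$ has degree $jd-n$, and $q+1\leq j\leq n-1$. We consider the two global sections
\[
\omega=[1]_q,\qquad \eta=[h]_j
\]
of the bundle on $C$ with fibres $H^{n-2}_{\rm prim}(F,\CC)$. By Theorem \ref{thm:griffiths}(i), $\omega$ is nowhere zero and generates $\Fil^{n-1-q}$.

We apply Lemma \ref{lem:theta} with $g=\dot f$. Since $\hess'_f(\dot f)=\dot h=0$, Theorem \ref{thm:griffiths}(ii) gives
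\begin{equation}\label{eq:zero}
[h\dot f]_{j+1}=0.
\end{equation}
Hence $\eta$ is flat, by Theorem \ref{thm:griffiths}(iii).

By (S2) and Theorem \ref{thm:griffiths}(i), at each point of $C$ the class $\eta$ lies in $\Fil^{q-1}$ and not in $\Fil^q$. So its component of type $(q-1,n-1-q)$ is nowhere zero. This component is flat by Theorem \ref{thm:fixed}, and so is its complex conjugate, which has type $(n-1-q,q-1)$. Thus the line bundle $\Fil^{n-1-q}$ is generated by a flat section, and therefore it is preserved by $\nabla$. It follows that
\[
-q\,[\dot f]_{q+1}=\nabla_t\omega\in\Fil^{n-1-q}.
\]
By Theorem \ref{thm:griffiths}(i) this means that $\dot f\in J_f$, i.e., $\dot f=\xi_Af$ for some $A$.

Next we compute the trace. From \eqref{eq:dcov} and $\dot h=0$ we get $\xi_Ah=-2\tr(A)h$. Using \eqref{eq:zero}, and Theorem \ref{thm:griffiths}(ii) with $\theta=h\,Ax$, we find
\[
0=j\,[h\,\xi_Af]_{j+1}=[\tr(A)h+\xi_Ah]_j=-\tr(A)\,\eta.
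\]
Since $\eta\neq 0$, the claim \eqref{eq:claim} is proved.

We return to arbitrary $n$. By (S1), the matrix $A=A(t)$ is unique and depends holomorphically on $t$. On a small disc around $t_0\in C$ we solve $\dot\gamma=-A\gamma$, $\gamma(t_0)=I$. Then $\det\gamma=1$ and the derivative of $f(t)\circ\gamma(t)$ vanishes. So the $\SL(n)$--orbit of $f(t)$ is locally constant on $C$, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h=\hess(f)$, let $G$ be the stabilizer of $h$ in $\SL(n)$, and set
\[
Z=\{g\in S_d:\ \hess(g)=h\}.
\]
Let $Z'$ be an irreducible component of $Z$ containing a smooth form. The smooth forms are a dense open subset of $Z'$, and any two of them lie on an irreducible curve inside this subset. Applying Proposition \ref{prop:curve} to the normalization of the curve, we see that they lie in one $\SL(n)$--orbit. By (S3) this orbit contains $Z'$. In particular all forms in $Z'$ are smooth, and the argument applies again to every component meeting $Z'$.

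So the connected component of $Z$ containing $f$ lies in $Z\cap\SL(n)\cdot f$, which equals $G\cdot f$ by \eqref{eq:cov}. Hence this component is $G^0\cdot f$.

The fibre $\Phi$ of $h_{d,r}$ through $F$ is the image of $Z$ under a finite map, whose fibres are the orbits of the $n$--th roots of unity. So the connected component of $\Phi$ containing $F$ is $G^0\cdot F$. The orbit $\Aut^0(\Hess(F))\cdot F$ is a connected subset of $\Phi$ containing $G^0\cdot F$, hence it coincides with it. This proves (i).

By (i), the number of classes in (ii) is at most the number of irreducible components of $\Phi$. Now $\Phi$ is open in the base locus $B$ of a linear system of hypersurfaces of degree $r+1$ in $\Sigma(d,r)$. The intersection of $N(d,r)$ general members of this system is the union of $B$ and a finite set. It has at most $(r+1)^{N(d,r)}$ irreducible components by B\'ezout's theorem (see \cite[Example 12.3.1]{Ful}), and (ii) follows.
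\end{proof}

Since the Hessian map is equivariant, we have the:

\begin{corollary}\label{cor:moduli}
Let $X\in\Sigma((r+1)(d-2),r)$ be any divisor. The smooth hypersurfaces of degree $d$ whose Hessian is projectively equivalent to $X$ form finitely many $\PGL(r+1)$--orbits. If $\Aut(X)$ is finite, then only finitely many smooth hypersurfaces of degree $d$ have Hessian equal to $X$.
\end{corollary}

\begin{remark}\label{rem:sing}
Theorem \ref{thm:main} fails for arbitrary singular hypersurfaces. For every binary form $p$ of degree $d$, the irreducible surface
\[
x_0x_2^{d-1}+x_1x_3^{d-1}+p(x_2,x_3)=0
\]
has Hessian $(x_2x_3)^{2d-4}=0$. These surfaces depend on $d+1$ parameters, so for $d\geq 15$ they fall into infinitely many $\PGL(4)$--orbits.
\end{remark}

\section{The case $d\geq r+1$}\label{sec:nonfano}

In this section we assume $d\geq r+1$ and we determine $\Aut^0(\Hess(F))$. The main step is the following:

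\begin{thm}\label{thm:weights}
Let $f\in S_d$ be smooth, with $d\geq\max(3,r+1)$, and let $a_0\leq\cdots\leq a_r$ be integers, not all equal. Then the maximum of $\sum_ia_i\alpha_i$ over the monomials $x^\alpha$ appearing in $\hess(f)$ is at least $(d-2)\sum_ia_i$. If equality holds, then $f$ is of Sebastiani--Thom type.
\end{thm}

The idea is to make quantitative the argument of Gordan and Noether \cite{GN}, who study a form with vanishing Hessian by differentiating a vector in the kernel of $H_f$.

We may assume $a_r=0$. We give the field $\CC(t)$ the absolute value $|c|=2^{\deg c}$ and set $\rho_i=2^{a_i}$, so that $\rho_0\leq\cdots\leq\rho_r=1$. The formula
\[
\Big|\sum_\alpha c_\alpha x^\alpha\Big|=\max_\alpha|c_\alpha|\rho^\alpha
\]
defines a non--archimedean absolute value on $\KK=\CC(t)(x_0,\ldots,x_r)$, which is trivial on $\CC$. Let $\OO$ be its valuation ring. We denote by a bar the reduction to the residue field. The inequality to be proved reads
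\begin{equation}\label{eq:goal}
|\hess(f)|\geq(\rho_0\cdots\rho_r)^{d-2}.
\end{equation}
On $\KK^n$ we use the two norms
\[
|v|=\max_i|v_i|,\qquad \|v\|=\max_i|v_i|/\rho_i.
\]
We let $e_0,\ldots,e_r$ be the standard basis and $L_j=\langle e_j,\ldots,e_r\rangle$, with $L_{r+1}=0$.

First we choose convenient coordinates. Let $D=\diag(t^{a_0},\ldots,t^{a_r})$, let $U$ be a complex upper triangular unipotent matrix, and set
\[
\gamma=DUD^{-1},\qquad g=f\circ\gamma.
\]
The $(i,j)$ entries of $\gamma^{\pm1}$ have absolute value at most $\min(1,\rho_i/\rho_j)$. Hence the substitution $x\mapsto\gamma x$ is an isometry of $\KK$, and $|\hess(g)|=|\hess(f)|$. Moreover, reducing the coefficients of $g$ gives the smooth complex form $\bar g=f\circ\bar\gamma$. Its derivatives have no non--trivial common zero over any extension of $\CC$, so
\begin{equation}\label{eq:smooth}
\max_i|g_i(v)|=|v|^{d-1}\quad\text{for all}\quad v\in\KK^n.
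\end{equation}
We let $T_m$ be the symmetric $m$--linear form on $\KK^n$ whose coefficients are the $m$--th derivatives of $g$. Thus $T_2$ has matrix $H_g$.

\begin{lemma}\label{lem:basis}
For a suitable $U$ there are vectors $y_j\in e_j+L_{j+1}$, for $j=0,\ldots,r$, such that $T_2(y_j,L_{j+1})=0$ and $\|y_j\|=1/\rho_j$.
\end{lemma}

\begin{proof}
Set $M=DH_fD$ and let $m_p>0$ be the largest absolute value of a minor of order $p$ of $M$. It does not change if $M$ is replaced by $P^TMP$, with $P\in\GL(n,\OO)$. Let $\Delta_p(P)$ be the lower right minor of order $p$ of $P^TMP$.

Since $2$ is a unit of $\OO$, there is a $P\in\GL(n,\OO)$ such that $P^TMP$ is diagonal, with entries of non--decreasing absolute value. For this $P$ one has $|\Delta_p(P)|=m_p$. So $m_p$ is the largest absolute value of a coefficient of the polynomial $\Delta_p$, and therefore $|\Delta_p(P)|=m_p$ for all $p$ if $P$ is a general complex matrix. Such a matrix is a product $UB$, with $U$ as above and $B$ invertible and lower triangular. Then $|\Delta_p(U)|=m_p$ as well.

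The matrix $DH_gD$ is obtained from $U^TMU$ by the substitution $x\mapsto\gamma x$. So each of its lower right minors has maximal absolute value among the minors of the same order. By Cramer's rule there are vectors $y'_j\in e_j+L_{j+1}$, with entries in $\OO$, which are orthogonal to $L_{j+1}$ for $DH_gD$. We take $y_j=t^{-a_j}Dy_j'$.
\end{proof}

We fix such a $U$ and set
\[
\delta_j=|T_2(y_j,y_j)|,\qquad \mu_j=|y_j|\geq 1.
\]
The basis $y_0,\ldots,y_r$ is orthogonal for $T_2$ and has determinant $1$, hence
\[
|\hess(f)|=\delta_0\cdots\delta_r.
\]
For $w\in\KK^n$, let $\partial_w=\sum_iw_i\partial_i$ act on $\KK$, and entrywise on $\KK^n$. One has $|\partial_iu|\leq|u|/\rho_i$ for polynomials $u$, hence for their quotients. So
\begin{equation}\label{eq:der}
|\partial_wu|\leq\|w\|\,|u|\quad\text{for all}\quad u\in\KK.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{eq:leib}
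\begin{split}
T_{m+1}(v_1,\ldots,v_m,w)={}&\partial_w\big(T_m(v_1,\ldots,v_m)\big)\\
&-\sum_{i=1}^mT_m(v_1,\ldots,\partial_wv_i,\ldots,v_m).
\end{split}
\end{equation}
We write $y^m$ for an argument $y$ repeated $m$ times.

\begin{lemma}\label{lem:pivot}
For $j=0,\ldots,r$ one has
\[
\delta_j\geq\frac{\rho_j^{d-2}\mu_j^{d-1}}{\mu_0\cdots\mu_{j-1}}.
\]
\end{lemma}

\begin{proof}
We write $y,\delta,\rho,L$ for $y_j,\delta_j,\rho_j,L_j$ and set $\nu=\mu_0\cdots\mu_{j-1}\geq 1$. Note that every $\partial_w$ maps $L$ to itself. We claim that for $m\geq 2$ and $w\in L$
\begin{equation}\label{eq:a}
|T_m(y^{m-1},w)|\leq\delta\rho^{3-m}\|w\|.
\end{equation}
For $m=2$ this holds because $T_2(y,w)=w_jT_2(y,y)$. The inductive step follows from \eqref{eq:der}, from $\|y\|=1/\rho$, and from
\[
T_{m+1}(y^m,w)=\partial_w\big(T_m(y^m)\big)-m\,T_m(y^{m-1},\partial_wy).
\]

The $T_2$--orthogonal of $L$ is spanned by $y_0,\ldots,y_{j-1}$. It also has a basis of vectors $z_l\in e_l+L$, for $l<j$, and $z_0\wedge\cdots\wedge z_{j-1}=y_0\wedge\cdots\wedge y_{j-1}$. Up to sign, each non--zero entry of $z_l$ is a coordinate of this wedge product, so $|z_l|\leq\nu$. Fix $l<j$ and write $z=z_l=e_l+z'$. Then $z'\in L$ and $\|z'\|\leq\nu/\rho$. We claim that for $m\geq2$ and $w\in L$
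\begin{equation}\label{eq:b}
|T_m(y^{m-2},z,w)|\leq\nu\delta\rho^{3-m}\|w\|.
\end{equation}
For $m=2$ the left hand side is zero. For the inductive step we use
\[
\begin{split}
T_{m+1}(y^{m-1},z,w)={}&\partial_w\big(T_m(y^{m-1},z)\big)-(m-1)\,T_m(y^{m-2},z,\partial_wy)\\
&-T_m(y^{m-1},\partial_wz').
\end{split}
\]
Each term has absolute value at most $\nu\delta\rho^{2-m}\|w\|$: the first two by induction, the third by \eqref{eq:a}.

Now take $m=d$. For $l\geq j$ we apply \eqref{eq:a} with $w=e_l$. For $l<j$ we write $e_l=z-z'$, and apply \eqref{eq:b} with $w=y$ and \eqref{eq:a} with $w=z'$. In both cases
\[
|g_l(y)|=|T_d(y^{d-1},e_l)|\leq\nu\delta\rho^{2-d}.
\]
By \eqref{eq:smooth} we get $\mu_j^{d-1}\leq\nu\delta\rho^{2-d}$, as wanted.
\end{proof}

The next lemma will be used for the case of equality.

\begin{lemma}\label{lem:tensor}
Let $0\leq b\leq r$ and $c>0$. Assume that $\mu_j=1$ and $\delta_j\leq c\rho_j^{d-2}$ for all $j\geq b$. Then for $2\leq m\leq d$ and $b\leq i_1\leq\cdots\leq i_m$ one has
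\[
|T_m(y_{i_1},\ldots,y_{i_m})|\leq c\,\rho_{i_{m-1}}^{d-m+1}/\rho_{i_m}\leq c\,\rho_{i_{m-1}}^{d-m}.
\]
\end{lemma}

\begin{proof}
The second inequality is clear. The first holds for $m=2$, because the $y_j$ are orthogonal. Assume it holds for some $m<d$, and apply \eqref{eq:leib} to $y_{i_1},\ldots,y_{i_m}$ and $w=y_{i_{m+1}}$.

The vectors $y_b,\ldots,y_r$ are a basis of the $\OO$--module $L_b\cap\OO^n$. So by \eqref{eq:der} each $\partial_wy_i$, with $i\geq b$, is a combination of them with coefficients of absolute value at most $1/\rho_{i_{m+1}}$. In each value of $T_m$ which now occurs in \eqref{eq:leib}, at most one index exceeds $i_m$. By induction all these values are bounded by $c\rho_{i_m}^{d-m}$. This gives the bound $c\rho_{i_m}^{d-m}/\rho_{i_{m+1}}$ for $T_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Multiplying the inequalities of Lemma \ref{lem:pivot} we get
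\begin{equation}\label{eq:prod}
|\hess(f)|\geq(\rho_0\cdots\rho_r)^{d-2}\prod_{j=0}^r\mu_j^{\,d-r-1+j}.
\end{equation}
Since $d\geq r+1$, this proves \eqref{eq:goal}.

Suppose that equality holds in \eqref{eq:goal}. Then $\mu_j=1$ for $j\geq 1$, and equality holds in Lemma \ref{lem:pivot} for all $j$. In particular $\delta_j=\rho_j^{d-2}/\mu_0$ for $j\geq 1$.

Assume $\mu_0>1$. Then $d=r+1$, so $r\geq 2$. Lemma \ref{lem:tensor}, with $b=1$, $c=1/\mu_0$ and $m=d$, shows that $\bar g$ vanishes on the hyperplane $x_0=0$. This contradicts the smoothness of $\bar g$. So $\mu_0=1$, and Lemma \ref{lem:tensor} applies with $b=0$ and $c=1$.

Let $p$ be the least index with $\rho_p=1$, so that $1\leq p\leq r$. The reduction of the vector $x$ is $\bar x=(0,\ldots,0,\bar x_p,\ldots,\bar x_r)$, where $\bar x_p,\ldots,\bar x_r$ are algebraically independent over $\CC$. The reduction $\bar T_m$ of $T_m$ is the $m$--th derivative of $\bar g$ at $\bar x$. Let $W$ be the span of $\bar y_0,\ldots,\bar y_{p-1}$ over the residue field. It is a complement of $\langle e_p,\ldots,e_r\rangle=\langle\bar y_p,\ldots,\bar y_r\rangle$. Since $\rho_{p-1}<1$, Lemma \ref{lem:tensor} gives
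\begin{equation}\label{eq:red}
\bar T_m(w^{m-1},e_i)=0\quad\text{for}\quad w\in W,\ \ i\geq p,\ \ 2\leq m\leq d.
\end{equation}

For $m=d$ this says that $\bar g_p,\ldots,\bar g_r$ vanish on $W$. By (S1) these forms define an affine cone of dimension $p=\dim W$. So $W$ is an irreducible component of a variety defined over $\CC$, and therefore it is spanned by a complex subspace $W_0\subset\CC^n$.

By Taylor's formula, \eqref{eq:red} gives $\bar g_i(\bar x+w)=\bar g_i(\bar x)$ for $w\in W_0$ and $i\geq p$. By algebraic independence, the same holds with $\bar x$ replaced by any complex vector $u\in\langle e_p,\ldots,e_r\rangle$. Hence $\bar g(u+w)-\bar g(u)$ does not depend on $u$, that is
\[
\bar g(u+w)=\bar g(u)+\bar g(w).
\]
So $\bar g=f\circ\bar\gamma$ is of Sebastiani--Thom type, and so is $f$.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $F\in\Sigma(d,r)$ be smooth, with $d\geq\max(3,r+1)$. Then $\Hess(F)$ is not a cone. If $F$ is not of Sebastiani--Thom type, then $\Hess(F)$ is stable for the action of $\SL(r+1)$, and in particular $\Aut(\Hess(F))$ is finite.
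\end{corollary}

\begin{proof}
Theorem \ref{thm:weights} holds in every system of coordinates. With weights $(0,\ldots,0,1)$ it shows that $\hess(f)$ depends on $x_r$, which gives the first assertion. The second is the Hilbert--Mumford criterion \cite[Thm.~2.1]{MFK}.
\end{proof}

The first assertion is known in all degrees, see \cite[Theorem D]{Bri}.

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $\CC^n=V_1\oplus\cdots\oplus V_s$ be the decomposition corresponding to \eqref{eq:ST}. Each $f^{(i)}$ is a smooth form on $V_i$, and it is not of Sebastiani--Thom type because $s$ is maximal. One has $\hess(f)=h_1\cdots h_s$, where $h_i$ is the Hessian polynomial of $f^{(i)}$ on $V_i$. Corollary \ref{cor:stable} applies to $f^{(i)}$ if $\dim V_i\geq 2$, and the consequences we draw from it are trivial if $\dim V_i=1$.

Let $\tilde G\subset\GL(n)$ be the preimage of $\Aut^0(\Hess(F))$. Being connected, it preserves each irreducible factor of $\hess(f)$ up to a scalar, hence each $h_i$. So it preserves the space $\{v\in\CC^n:\partial_vh_i=0\}$, which is $\bigoplus_{l\neq i}V_l$ by Corollary \ref{cor:stable}. Thus $\tilde G$ preserves each $V_i$, and it acts on $V_i$ by scalars, again by Corollary \ref{cor:stable}. Conversely, all transformations which are scalar on each $V_i$ belong to $\tilde G$. The assertions now follow from Theorem \ref{thm:main} and Corollary \ref{cor:moduli}.
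\end{proof}

\section{Quartics with the same Hessian}\label{sec:quartics}

It is classical that $h_{4,1}$ and $h_{3,2}$ have degree $2$ and $3$ (see \cite{CO}). In this section we show that inequivalent smooth hypersurfaces share their Hessian also in other cases. These include plane quartics, for which the Hessian map is birational onto its image.

\begin{proposition}\label{prop:quartics}
Let $r=2$ or $r=3$, and let $F_\pm\subset\PP^r$ be the quartics defined by
\[
f_a=a\sum_{i=0}^rx_i^4+3\Big(\sum_{i=0}^rx_i^2\Big)^2,\qquad a=-6\pm2\sqrt3.
\]
Then $F_+$ and $F_-$ are smooth, not of Sebastiani--Thom type, and not projectively equivalent, and $\Hess(F_+)=\Hess(F_-)$.
\end{proposition}

\begin{proof}
Let $s_j$ be the $j$--th elementary symmetric function of $x_0^2,\ldots,x_r^2$. One has $\partial_if_a=4x_i(ax_i^2+3s_1)$. At a singular point with $m\geq1$ non--zero coordinates we would have $s_1\neq0$ and $(a+3m)s_1=0$. This is impossible, because $a$ is irrational.

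The matrix $\frac1{12}H_{f_a}$ equals $\diag(s_1+ax_i^2)+2xx^T$, so its determinant is
\[
(a+3)s_1^n+\sum_{j=2}^n(a^j+2ja^{j-1})\,s_js_1^{n-j}.
\]
Both values of $a$ satisfy $a^2=-12a-24$, which implies
\[
a^2+4a=-8(a+3),\quad a^3+6a^2=48(a+3),\quad a^4+8a^3=-192(a+3).
\]
Hence $F_+$ and $F_-$ have the same Hessian, which for $r=2$ and $r=3$ is respectively
\[
s_1^3-8s_1s_2+48s_3=0,\qquad s_1^4-8s_1^2s_2+48s_1s_3-192s_4=0.
\]

Next consider the catalecticant map of $f_a$, which acts on symmetric matrices by
\[
M\mapsto\frac1{24}\sum_{k,l}M_{kl}\,\partial_k\partial_lH_{f_a}=a\diag(M_{00},\ldots,M_{rr})+\tr(M)I+2M.
\]
It is self--adjoint for the standard Hermitian product. Its eigenvalues are $2$, $a+2$ and $a+2+n$, with the distinct multiplicities $\binom n2$, $n-1$ and $1$, and with distinct non--zero absolute values. In particular the map is invertible. So $\partial_v\partial_wf_a\neq0$ for all non--zero $v,w\in\CC^n$, and $f_a$ is not of Sebastiani--Thom type.

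The stabilizer of $f_a$ in $\GL(n)$ is finite and contains the signed permutations, which act irreducibly. So, up to a factor, the standard Hermitian product is the only one it preserves. A linear map taking $F_+$ to $F_-$ conjugates the two stabilizers, hence it would be a multiple of a unitary map. The singular values of the two catalecticant maps would then be proportional. This is not the case, since $|a+2|/2=2\mp\sqrt3$.
\end{proof}

\begin{remark}\label{rem:many}
The number of classes in Theorem \ref{thm:main}(ii) is not bounded in terms of $d$ alone. Let $m=\lfloor(r+1)/3\rfloor$. Take the sum, in disjoint sets of variables, of $m$ ternary quartics, each equal to one of the two in Proposition \ref{prop:quartics}, and of the fourth powers of the remaining variables. All these smooth quartics have the same Hessian. They fall into $m+1$ projective equivalence classes, because the indecomposable summands of a form of degree $d\geq 3$ which is not a cone are uniquely determined (see \cite{Har}).
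\end{remark}

\begin{remark}\label{rem:open}
It is natural to expect that Theorem \ref{thm:second} holds for all $d\geq 3$ and $r\geq 1$. By Theorem \ref{thm:main}, what is missing is the finiteness of $\Aut(\Hess(F))$ for every smooth $F$ of degree $d\leq r$ which is not of Sebastiani--Thom type. We have not proved this: in that range some exponents in \eqref{eq:prod} are negative.
\end{remark}

\end{document}
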